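\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathrm B}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tO}{\mathrm O}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\rH}{\mathrm H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\dph}{\partial_{\rm ph}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Completeness of Higher Symmetry-Extension in Even Dimensions,\\
Symmetric Anomalous TQFTs, and Adjoint QCD$_4$}
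\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetry-extension is the standard way to build a topological quantum field theory (TQFT) that saturates a 't Hooft anomaly without breaking the symmetry. Wan and Wang found that it fails for the anomaly $A\mathcal P_2(B_2)$ of adjoint QCD$_4$, and left open whether such a failure is due to the anomaly or to the method. We prove that the method is complete in every even spacetime dimension $d\ge4$. Any anomaly of a unitary TQFT with a unique vacuum is trivialized by a finite higher-group extension. The resulting gauge theory has the same unbroken symmetries of form degree below $d/2$, and the size of its gauge group is bounded by partition functions of the given TQFT. The symmetry may be discrete or continuous, bosonic or fermionic, antiunitary, or a higher group. In 4d we deduce that a global anomaly of 0-form and 1-form symmetries is saturated by a symmetric TQFT if and only if it vanishes on the 5-manifolds with free fundamental group whose 2-spheres carry only 1-form flux. For a compact Lie group it suffices to test $S^1\times S^4$ and $S^1\times K3$. For adjoint QCD$_4$ it suffices to test four manifolds.
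\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary of Main Results}

Several proposed infrared (IR) phases of 4d SU(2) gauge theory with two massless adjoint Weyl fermions consist of free fermions and a TQFT \cite{AP,CD,BS}. The TQFT has to saturate two anomalies,
\begin{equation}\label{eq:types}
\text{Type I}:\ \ e^{\ii\frac{\kappa\pi}{2}\int A\cup\mathcal P_2(B_2)},\quad \kappa\in\Z_4,
\qquad\qquad
\text{Type II}:\ \ e^{\ii\pi\int w_2(TM)\,\Sq^1B_2}.
\end{equation}
Here $A$ and $B_2$ are the backgrounds of the discrete chiral symmetry and of the 1-form center symmetry, and $\mathcal P_2$ is the Pontryagin square.

Wan and Wang \cite{WW} generalized the symmetry-extension method of Wang, Wen and Witten \cite{WWW} to higher symmetries. They constructed symmetric TQFTs for Type II and for even $\kappa$, and found an obstruction for odd $\kappa$. They stressed that the obstruction might only be a limitation of the method. Later work has gone in three directions.

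\begin{itemize}[leftmargin=*]
\item \emph{Necessary conditions.} C\'ordova and Ohmori \cite{CO1,CO2} showed that the anomaly of a unitary symmetric TQFT vanishes on certain mapping tori of products of spheres, and on $S^1\times K3$. This excludes odd $\kappa$. They asked whether there are further obstructions, and noted that their examples agreed with symmetry-extension. Other necessary conditions appear in \cite{GHOTY,BrSh,HC,AT}.

\item \emph{Constructions.} Extensions have been found for large classes of anomalies of finite groups \cite{Tach,KOT,CWY,WW25}.

\item \emph{Two-sided results in 4d.} Thorngren \cite{Th} determined which anomalies of bosonic product symmetries are carried by finite 2-group gauge theories. He matched the answer with \cite{CO1,CO2} in all cases except pure 1-form anomalies. Debray, Ye and Yu \cite{DYY1,DYY2} gave a necessary and sufficient condition for finite unitary 0-form symmetries of fermions. They left open the construction of the TQFT for antiunitary symmetries, and the criterion for continuous ones.
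\end{itemize}

We address two general questions.
\begin{enumerate}[label=\textbf{Question \arabic*.},leftmargin=*]
\item Can a unitary TQFT saturate an anomaly that no symmetry-extension trivializes?

We prove that it cannot, in any even dimension $d\ge4$ and for any invertible symmetry (Theorem~\ref{thm:complete}). Moreover, the smallest TQFT with a given anomaly can always be taken to be a gauge theory obtained by extension.

\item Can one decide from the anomaly alone whether a symmetric TQFT exists?

We give a necessary and sufficient test (Theorem~\ref{thm:test}). In 4d it covers any combination of a compact 0-form symmetry and a finite 1-form symmetry, with any pattern of 1-form symmetry breaking. In higher even dimensions it covers all compact 0-form symmetries.
\end{enumerate}

The 4d case of the first answer is suggested by the categorical classification of topological orders \cite{LKW,JF,DY}. We do not use that classification, and we do not assume that the TQFT is fully extended. Our starting point is the use of reflection positivity and connected sums in \cite{CO1,CO2}. The new step is to apply positivity to all handlebodies at once, and to read off a finite gauge group from Bessel's inequality. Recovering a finite object from reflection positivity is in the spirit of \cite{FLS}. The surgery methods are those of \cite{Kreck}, which were applied to finite gauge theories in \cite{RSP}.

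Sec.~\ref{sec:setup} fixes the definitions. Sec.~\ref{sec:ext} states the theorems and works out examples. Sec.~\ref{sec:conc} draws the consequences for adjoint QCD$_4$. The proofs are in Appendices~\ref{app:gauge}, \ref{app:complete} and \ref{app:test}.

\section{Theory of Symmetric Anomalous TQFTs}\label{sec:setup}

Throughout, spacetime has dimension $d=2n\ge4$, and $I=[0,1]$.

\subsection{Global Symmetries}

A \emph{symmetry type} is a connected CW complex $X$ with a map $\xi:X\to\B\tO$. A \emph{background} on a manifold $W$ is a map $\phi:W\to X$ together with a stable isomorphism $TW\cong\phi^*\xi$. All manifolds below are smooth, compact, and equipped with backgrounds. We write $\Omega_m(X)$ for their bordism group. A space with a map to $X$ is again a symmetry type.

The discrete part of the 0-form symmetry is recorded by $\pi_1X$, and a discrete $(j-1)$-form symmetry \cite{GKSW} contributes to $\pi_jX$. For the theory in the Introduction,
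\[
X=\B\big(\Spin\times_{\Z_2}(\SU(2)\times_{\Z_2}\Z_8)\big)\times\B^2\Z_2 .
\]
We say that $X$ has \emph{finite type} if, up to homotopy, it has finitely many cells in each dimension.

\subsection{Anomalies}

A global anomaly is a homomorphism $\alpha:\Omega_{2n+1}(X)\to\U(1)$. It is the partition function of an invertible bulk theory, and the anomalous theory lives on the boundary of the bulk.

We therefore use the following bordism category. Its objects are $2n$-manifolds $V$, possibly with boundary. A morphism $W:V_0\to V_1$ is a $(2n+1)$-manifold with corners and with $\partial W=V_0\cup\dph W\cup V_1$. The \emph{physical boundary} $\dph W$ is the spacetime of the anomalous theory. Morphisms are taken up to diffeomorphism and homotopy of backgrounds, relative to $V_0$ and $V_1$.

The reflection $W^\dagger:V_1\to V_0$ is the same manifold with the same map $\phi$, and with the opposite structure induced on the other end of $W\times I$. Thus $W\times I$ is a bordism from the double $W^\dagger\circ W$ to the cylinder on $V_0$.

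\begin{definition}\label{def:tqft}
A \emph{TQFT with anomaly $\alpha$} is a symmetric monoidal functor $V\mapsto\cH(V)$, $W\mapsto Z(W)$ to finite-dimensional $\Z_2$-graded Hilbert spaces, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Unitarity: $Z(W^\dagger)$ is the adjoint of $Z(W)$.
\item Inflow: $\cH(V)$ is a line for closed $V$, and $Z(W)=\alpha(W)$ for closed $W$.
\item Unique vacuum: $\dim\cH(D^{2n})=1$.
\end{enumerate}
\end{definition}

By (iii) there is one state on the spatial sphere $S^{2n-1}$, so the 0-form symmetry is unbroken. A vacuum that breaks a discrete 0-form symmetry is described by replacing $X$ with the covering space for the unbroken subgroup. When we write $Z(W)$ for a manifold with boundary and specify no $V_0$ or $V_1$, the whole boundary is physical and $Z(W)$ is a number.

\subsection{Unbroken Higher Symmetries and the Size of a TQFT}

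Let $1\le j\le n$ and $x\in\pi_jX$. The stable bundle $x^*\xi$ over $S^j$ has a unique representative of rank $2n+1-j$, since this rank exceeds $j$. Its disc bundle $N_x$ carries a background determined by $x$. For $x=0$ it is $S^j\times D^{2n+1-j}$. Define
\begin{equation}\label{eq:inv}
\Lambda_j(Z)=\{x\in\pi_jX:\ Z(N_x)\neq0\},\qquad
c_j=\frac{Z(S^j\times D^{2n+1-j})}{Z(D^{2n+1})},\qquad
\mu_k(Z)=c_kc_{k+1}\quad(1\le k\le n-1).
\end{equation}

For $j\ge2$, an element of a $(j-1)$-form symmetry lies in $\Lambda_j(Z)$ exactly when its charge operator is the identity on the Hilbert space of $S^{j-1}\times S^{2n-j}$ (Appendix~\ref{app:meaning}). This is the condition that it be unbroken. For a center symmetry it means confinement. The group $\pi_2X$ also contains fluxes of the connected part of the symmetry, including the Lorentz group. We do not require these to lie in $\Lambda_2$, so fractional charges and emergent fermions are allowed.

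The numbers $\mu_k$ are insensitive to the Euler counterterm and measure the size of the TQFT. In 4d, $\mu_1$ is the ratio of boundary partition functions $Z[S^2\times S^2]/Z[S^4]^2$. For a gauge theory with finite group $K$ it equals $|K|$, the square of the total quantum dimension.

\section{Higher Symmetry-Extension}\label{sec:ext}

\subsection{Completeness}

A \emph{finite extension} of $X$ is a fibration
\begin{equation}\label{eq:ext}
\B\mathbb K\longrightarrow Y\longrightarrow X
\end{equation}
whose fiber is connected, with $\pi_k\B\mathbb K$ finite for $1\le k\le n-1$ and zero for $k\ge n$. In 4d, $\mathbb K$ is an ordinary finite group, possibly nonabelian. The extension may involve the spacetime symmetry, as $\B\Spin\to\B\SO$ does. It \emph{trivializes} $\alpha$ if $\alpha=1$ on the image of $\Omega_{2n+1}(Y)$. We write $\Lambda_j(Y)$ for the image of $\pi_jY\to\pi_jX$.

In condensed matter terms, Question 1 asks whether every gappable boundary of an invertible phase can be gapped by an emergent finite gauge field. In field theory terms, it asks whether every anomaly of a TQFT disappears for some finite enlargement of the symmetry. The mathematical answer is the following.

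\begin{theorem}\label{thm:complete}
Let $X$ be any symmetry type and $\alpha$ any anomaly in dimension $d=2n\ge4$. Let $2\le j\le n$ and $1\le k\le n-1$.
\begin{enumerate}[label=(\alph*)]
\item If a finite extension $Y$ trivializes $\alpha$, there is a TQFT $Z$ with anomaly $\alpha$ such that
\[
\Lambda_j(Z)=\Lambda_j(Y),\qquad \mu_k(Z)=|\pi_k\B\mathbb K|\qquad\text{for all }j,k.
\]
\item If $Z$ is any TQFT with anomaly $\alpha$, there is a finite extension $Y$ that trivializes $\alpha$, such that
\[
\Lambda_j(Y)=\Lambda_j(Z),\qquad |\pi_k\B\mathbb K|\le\mu_k(Z)\qquad\text{for all }j,k.
\]
\end{enumerate}
\end{theorem}

Part (a) is the construction of \cite{WWW,WW,KOT}. Appendix~\ref{app:gauge} carries it out in the generality we need. Part (b) is our main result and is proved in Appendix~\ref{app:complete}. It turns any obstruction to the extensions \eqref{eq:ext} into a no-go theorem for all unitary TQFTs.

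\begin{corollary}\label{cor:min}
Suppose that a TQFT with anomaly $\alpha$ exists.
\begin{enumerate}[label=(\alph*)]
\item Among all TQFTs with anomaly $\alpha$ and the same groups $\Lambda_j$, the infimum of $\mu_k$ is attained by a finite gauge theory. In 4d it is the order of the smallest group $K$ in a trivializing extension with that $\Lambda_2$.
\item If $X$ has finite type, then $\alpha$ has finite order.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:complete}(b) and then \ref{thm:complete}(a). For (b), the fiber $\B\mathbb K$ is rationally acyclic, so $\Omega_{2n+1}(Y)\to\Omega_{2n+1}(X)$ is a rational isomorphism. The target is finitely generated, so the cokernel is finite, and $\alpha$ factors through it.
\end{proof}

Statement (b) is the case of a conjecture of C\'ordova, Freed and Teleman \cite{CFT} in which the boundary is even-dimensional and satisfies Definition~\ref{def:tqft}.

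\subsection{A Necessary and Sufficient Test}

Assume now that $X$ has finite type and that $G=\pi_1X$ is finite. This holds for compact Lie groups combined with finite higher-form symmetries. Fix a $G$-invariant subgroup $\Lambda\subset\pi_nX$, which we want to be unbroken. In 4d, $\Lambda$ will be the 1-form symmetry or a subgroup of it.

Choose a map $X_\Lambda\to X$ with the following properties:
\begin{itemize}
\item $\pi_1X_\Lambda$ is a finitely generated free group $F$, and it maps onto $G$;
\item $\pi_jX_\Lambda=0$ for $1<j<n$, and $\pi_nX_\Lambda$ maps isomorphically onto $\Lambda$;
\item $\pi_jX_\Lambda\to\pi_jX$ is an isomorphism for $j>n$.
\end{itemize}
One is given by the Moore--Postnikov factorization of a map to $X$ from a wedge of circles generating $G$ and $n$-spheres generating $\Lambda$.

\begin{theorem}\label{thm:test}
For an anomaly $\alpha$ of finite order, the following are equivalent.
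\begin{enumerate}[label=(\arabic*)]
\item There is a TQFT with anomaly $\alpha$ and $\Lambda_n(Z)\supset\Lambda$.
\item $\alpha(W)=1$ for every closed connected $(2n+1)$-manifold $W$ such that $\pi_1W$ is free, $\pi_jW=0$ for $1<j<n$, and $\phi_*(\pi_nW)\subset\Lambda$.
\item $\alpha=1$ on the image of $\Omega_{2n+1}(X_\Lambda)$.
\end{enumerate}
If they hold and $\Lambda$ has finite index, the TQFT can be chosen with $\Lambda_n(Z)=\Lambda$.
\end{theorem}

The proof is in Appendix~\ref{app:test}. By Corollary~\ref{cor:min}(b), the assumption of finite order loses nothing. In 4d the condition on $\pi_jW$ is empty, so the test manifolds are the 5-manifolds with free fundamental group whose 2-spheres carry fluxes in $\Lambda$. Since $\Omega_{2n+1}(X_\Lambda)$ is finitely generated, finitely many of them suffice.

\subsection{Saturating the Anomalies of Adjoint QCD$_4$}

Consider $\SU(N_c)$ gauge theory with $N_f\ge2$ adjoint Weyl fermions. Let $g$ be the chiral rotation $\psi\mapsto e^{2\pi\ii/(2N_cN_f)}\psi$. Let $H_r\subset\Spin\times_{\Z_2}\U(N_f)$ be generated by $\Spin$, $\SU(N_f)$ and $g^r$. Take
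\[
X=\B H_r\times\B^2\Z_{N_c},\qquad \Lambda=\Z_q\subset\Z_{N_c}.
\]
Let $S^4_{\rm inst}$ be the 4-sphere with one $\SU(N_f)$ instanton. Let $S^1_{\rm R}$ be the circle with periodic spin structure, and $S^1_{g^r}$ the circle with holonomy $g^r$. Define
\begin{equation}\label{eq:four}
W_1=S^1_{\rm R}\times S^4_{\rm inst},\qquad
W_2=S^1_{g^r}\times S^4_{\rm inst},\qquad
W_3=S^1_{g^r}\times K3,\qquad
W_4=S^1_{g^r}\times S^2\times S^2 .
\end{equation}
On $W_4$ the field $B_2$ has flux $N_c/q$ through each sphere. On the other three it vanishes.

\begin{corollary}\label{cor:qcd}
An anomaly of this symmetry is saturated by a TQFT preserving $H_r$ and the 1-form symmetry $\Z_q$ if and only if it equals $1$ on $W_1,\dots,W_4$.
\end{corollary}

Indeed, these manifolds generate $\Omega_5(X_\Lambda)$ (Appendix~\ref{app:gens}). No further condition comes from lens spaces or from non-spin manifolds.

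As a check, take $N_c=N_f=q=2$ and $r=1$. Type II is trivial on all four manifolds because they are spin. Type I is trivial on $W_1,W_2,W_3$ and equals $(-1)^\kappa$ on $W_4$. This reproduces both the constructions and the obstruction of \cite{WW,CO1}.

\subsection{Other Examples}

\begin{corollary}\label{cor:lie}
Let $X=\B H$ be the symmetry type of a compact Lie group of 0-form symmetries, in the sense of \cite{FH}. It may be bosonic or fermionic, and may contain time reversal. A 4d anomaly $\alpha$ is saturated by a symmetric TQFT if and only if $\alpha=1$ on
\begin{enumerate}[label=(\alph*)]
\item $S^1\times S^4$ with every background, and
\item $S^1\times K3$ with every background whose restriction to $K3$ is induced by its spin structure.
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:gens}. So the only obstructions are Witten's anomaly and the discrete charges of gauge and gravitational instantons. This settles, in the sense of Definition~\ref{def:tqft}, the continuous and time-reversal cases left open in \cite{DYY1,DYY2}.

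Next let $\Gamma$ be a finite 1-form symmetry in 4d, with $X=\B\SO\times\B^2\Gamma$ or $X=\B\Spin\times\B^2\Gamma$, and $\Lambda=\Gamma$. In both cases $X_\Lambda=\B\Spin\times\B^2\Gamma$. Hence a pure 1-form anomaly is saturated by a confining TQFT if and only if it vanishes on all spin manifolds. This decides the case left open in \cite{Th}. For the mixed Bockstein anomaly of two cyclic symmetries, the no-go statement was obtained by Hsin and Chen \cite{HC}.

\section{Conclusion}\label{sec:conc}

\subsection{The Possible Fates of Adjoint QCD$_4$}

Consider IR phases in which each vacuum supports a TQFT and a decoupled massless sector that does not couple to $B_2$. Suppose that $\SU(N_f)$, $g^r$ and the 1-form symmetry $\Z_q$ are unbroken. The massless sector must match the perturbative anomalies. The ratio $\alpha$ of the ultraviolet (UV) anomaly to the anomaly of the massless sector is then a bordism invariant, and the TQFT must saturate it.

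\begin{corollary}
A phase of this kind that matches all anomalies exists if and only if
\begin{equation}\label{eq:div}
q^2\mid rN_c .
\end{equation}
\end{corollary}

\begin{proof}
On $S^2\times S^2$ with flux $m=N_c/q$ through each sphere, the instanton number is $\nu\equiv m^2/N_c$ mod $1$. The total fermion index is $2N_cN_f\nu$, so the UV anomaly on $W_4$ is $e^{2\pi\ii r\nu}=e^{2\pi\ii rN_c/q^2}$. The massless sector contributes $1$, because $W_4$ bounds with a flat flavor connection once $B_2$ is forgotten. So \eqref{eq:div} is necessary. This half is the argument of \cite{CO1}.

Conversely, take as massless sector $N_c^2-1$ free Weyl fermions in the fundamental of $\U(N_f)$. When $B_2=0$ the UV anomaly can be evaluated with the trivial gauge bundle, so $\alpha=1$ on $W_1,W_2,W_3$. By \eqref{eq:div}, $\alpha(W_4)=1$. Corollary~\ref{cor:qcd} supplies the TQFT.
\end{proof}

For $N_c=N_f=2$, confinement forces $\Z_8$ to break at least to the $\Z_4$ generated by $g^2$, as in the scenario of \cite{AP,CD}. We can now list all free fermion spectra allowed in that scenario.

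Let the massless Weyl fermions have half-integer isospins $j_a$ and odd $\Z_4$ charges $e_a$. In one instanton, isospin $j$ has $T(j)=\frac23j(j+1)(2j+1)$ zero modes. The UV fermions are three doublets of charge $1$. The test on $W_3$ is automatic, because $K3$ gives two zero modes for each of an even number of components. The test on $W_1$ says that $\sum_aT(j_a)$ is odd. Given this, the test on $W_2$ says
\begin{equation}\label{eq:spec}
\sum_a e_a\,T(j_a)\equiv3\pmod 4,
\end{equation}
which in turn implies that $\sum_aT(j_a)$ is odd. Thus \eqref{eq:spec} is necessary and sufficient for a confining symmetric TQFT to complete the anomaly matching.

\subsection{More Comments}

\begin{enumerate}[label=\Roman*.,leftmargin=*]
\item The dimension must be even. For $X=\B\SO$, the 3d Fibonacci TQFT is a boundary of $\alpha=e^{2\pi\ii c\sigma/8}$, where $c=14/5$ and $\sigma$ is the signature. Here $\alpha(K3)\ne1$. But $K3\to\B\SO$ factors through $S^4$, so it lifts to every extension by a finite group or 2-group.

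\item Theorem~\ref{thm:complete} produces a gauge theory with the same anomaly and the same groups $\Lambda_j$ as $Z$. It does not assert that $Z$ is that gauge theory.

\item Symmetries of form degree $n$ or more may be present, but we do not track whether they are broken. For $d\ge6$, unbroken symmetries of form degree strictly between $0$ and $n-1$ are covered by Theorem~\ref{thm:complete}, but not by the test of Theorem~\ref{thm:test}.

\item Our results say which phases anomaly matching allows. They do not say which one the dynamics selects.
\end{enumerate}

\appendix

\section{Cobordism Theory and the Construction of Symmetric TQFTs}\label{app:gauge}

We prove Theorem~\ref{thm:complete}(a).

\subsection{The action}

Let $\Omega_{2n+1}(X,Y)$ be the bordism group of manifolds $W$ with a lift $\ell$ of $\phi|_{\partial W}$ to $Y$. The sequence
\[
\Omega_{2n+1}(Y)\to\Omega_{2n+1}(X)\to\Omega_{2n+1}(X,Y)
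\]
is exact and $\U(1)$ is divisible. So $\alpha$ is the pullback of a character $\beta$ of $\Omega_{2n+1}(X,Y)$.

Consider the bordism category of Sec.~\ref{sec:setup} with lifts to $Y$ on $\partial V$ and on $\dph W$. Identify morphisms that are bordant relative to $V_0$ and $V_1$. Then $W\times I$ shows that $W^\dagger$ is inverse to $W$, and $V\times I$ shows that every object is invertible. The quotient is thus a Picard groupoid, in which the unit has automorphism group $\Omega_{2n+1}(X,Y)$.

In any Picard groupoid, every character of the automorphism group of the unit is induced by a symmetric monoidal functor to $\Z_2$-graded Hermitian lines and unitary maps. This is the universal property of the Brown--Comenetz dual of the sphere; see \cite[Sec.~5]{FH}. Let $L$ be such a functor for $\beta$. Then
\begin{equation}\label{eq:Ldag}
L(W^\dagger,\ell)=L(W,\ell)^{-1}=L(W,\ell)^* .
\end{equation}

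\subsection{Gauging}

Let $\cL(M)$ be the space of lifts of $M\to X$ to $Y$. It has finitely many components and finitely many nonzero homotopy groups, all finite. For a locally constant function $f$ put
\[
\int_{\cL}f=\sum_{\ell\in\pi_0\cL}f(\ell)\prod_{i\ge1}|\pi_i(\cL,\ell)|^{(-1)^i},\qquad |\cL|=\int_{\cL}1 .
\]
The lines $L(V,\ell)$ form a flat Hermitian line bundle on $\cL(\partial V)$. Let $\cH(V)$ be its space of flat sections, with the inner product given by this measure. Define
\begin{equation}\label{eq:path}
\langle\psi_1,Z(W)\psi_0\rangle=\int_{\ell\in\cL(\dph W)}\big\langle\psi_1(\ell|_{\partial V_1}),\,L(W,\ell)\,\psi_0(\ell|_{\partial V_0})\big\rangle .
\end{equation}
This is the finite path integral, which is a symmetric monoidal functor \cite{FQ,FHLT,RSP}. The gluing law holds because the space of lifts on a glued manifold is the homotopy fiber product of the spaces of lifts on the pieces. Property (i) of Definition~\ref{def:tqft} follows from \eqref{eq:Ldag}. Property (ii) holds because $\cL(\emptyset)$ is a point.

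\subsection{Computation}

Let $N$ be the ball $D^{2n+1}$ or one of the disc bundles $N_x$. It is obtained from $\partial N$ by attaching cells of dimension at least $n+1$. Since $\pi_k\B\mathbb K=0$ for $k\ge n$, the restriction $\cL(N)\to\cL(\partial N)$ is an equivalence. A lift that extends over $N$ gives the zero class in $\Omega_{2n+1}(X,Y)$. Hence
\[
Z(N)=|\cL(N)| .
\]
In particular $Z(D^{2n+1})\neq0$, so $\cH(D^{2n})\ne0$. The space $\cL(S^{2n-1})\simeq\B\mathbb K$ is connected, so $\dim\cH(D^{2n})=1$.

Next, $Z(N_x)\ne0$ exactly when $x$ lifts to $Y$. So $\Lambda_j(Z)=\Lambda_j(Y)$. Finally,
\[
c_j=\frac{|\mathrm{Map}(S^j,\B\mathbb K)|}{|\B\mathbb K|}=\prod_{i\ge j}|\pi_i\B\mathbb K|^{(-1)^{i-j}},
\]
which gives $c_kc_{k+1}=|\pi_k\B\mathbb K|$. \qed

\section{Proof of Completeness}\label{app:complete}

We prove Theorem~\ref{thm:complete}(b). Fix a TQFT $Z$ with anomaly $\alpha$.

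\subsection{Handlebodies}

A \emph{handlebody} is a connected $(2n+1)$-manifold $N$, with background, built from handles of index at most $n$. For a space $P$ over $X$, an element $\gamma\in\pi_j(X,P)$ is represented by a map $S^{j-1}\to P$ with a null-homotopy in $X$. It defines a space $P\cup_\gamma e^j$ over $X$. Likewise, the core of a $j$-handle attached to $N$ has a class in $\pi_j(X,N)$. We use three facts.

\medskip\noindent\textbf{(H1)} \emph{The pair $(N,\partial N)$ is $n$-connected.} The dual handles have index at least $n+1$.

\medskip\noindent\textbf{(H2)} \emph{$N\cong V\times I$, where $V$ is a $2n$-manifold built from handles of index at most $n$. Any sphere $S^k\subset\partial N$ with $k\le n-1$ can be isotoped into either face.}

Use induction on the handles. The boundary of $V\times I$ is the double of $V$. Since $k+n<2n$, the sphere generically misses both copies of the spine of $V$, so it can be moved into $\partial V\times I$. Since $2k<2n-1$, it can be moved further into $\partial V\times\{\frac12\}$, and from there into either face. If it is a framed attaching sphere, the $I$-direction defines a map $S^k\to S^{2n-k-1}$, which is null-homotopic. So the new handle may be taken to be the product of $I$ with a handle attached to $V$.

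\medskip\noindent\textbf{(H3)} \emph{For $j\le n$, every $\gamma\in\pi_j(X,N)$ is the class of a $j$-handle. The handle can be attached along any embedded sphere in $\partial N$ that represents $\partial\gamma$.}

Such a sphere exists by (H1) and general position. The null-homotopy in $X$ stably frames its normal bundle. The bundle has rank $2n-j+1>j$, so this gives an actual framing, and the background extends over the handle attached with it (cf.\ \cite[Sec.~3]{Kreck}).

\medskip
By (H3), every finite complex over $X$ with one vertex and of dimension at most $n$ is homotopy equivalent over $X$ to a handlebody. We call this handlebody a \emph{thickening} of the complex.

\subsection{Positivity}

Write $D=D^{2n+1}$, and write $\natural$ for the boundary connected sum.

\begin{lemma}\label{lem:pos}
\begin{enumerate}[label=(\alph*)]
\item Every handlebody $N=V\times I$ has $Z(N)\ge0$. Let $W$ be obtained by gluing any manifold to $N$ along a codimension-zero submanifold of one face. If $Z(W)\neq0$, then $Z(N)>0$.
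\item $Z(D)>0$, and $Z(W\natural W')=Z(W)Z(W')/Z(D)$.
\item $c_j>0$ for $1\le j\le n$, and $Z(N_x)>0$ for every $x\in\pi_1X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Regard $N$ as a bordism from $\emptyset$ to the chosen face. It defines a vector $v\in\cH(V)$. A background on $V\times I$ is determined by its restriction to one half, so $N$ is isomorphic to its own double along that face. Hence $Z(N)=\|v\|^2$. Cutting $W$ along a parallel copy of the face shows that $Z(W)$ is a linear function of $v$.

(b) Let $v\in\cH(D^{2n})$ be the vector of the half-ball. The cylinder on $D^{2n}$ can be obtained by gluing a half-ball into a notch in its physical boundary. If $v$ vanished, so would the identity of $\cH(D^{2n})$. Thus $Z(D)=\|v\|^2>0$. The identity of the line $\cH(D^{2n})$ is $|v\rangle\langle v|/\|v\|^2$. Inserting it in the neck of $W\natural W'$ gives the formula.

(c) The ball is obtained from $S^j\times D^{2n-j}\times I$ by gluing a $(j+1)$-handle along one face. So $c_j>0$ by (a) and (b). For $x\in\pi_1X$, the manifold $N_x$ is a mapping torus of $D^{2n}$. So $Z(N_x)$ is the graded trace of an invertible operator on a line. It is nonzero, hence positive by (a).
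\end{proof}

\begin{lemma}\label{lem:triv}
Let $2\le j\le n$, and let $h$ be a $j$-handle attached to a handlebody $N$. If its class in $\pi_j(X,N)$ is trivial, then $Z(N\cup h)=c_jZ(N)$.
\end{lemma}

\begin{proof}
By assumption the attaching sphere has a null-homotopy in $N$ whose union with the core is null-homotopic in $X$. By (H1) we may push this null-homotopy into $\partial N$. View it as a homotopy from the attaching sphere to a small standard sphere. Since $2(j-1)+1<2n$, a generic perturbation of it is an isotopy. Moving $h$ along this isotopy gives $N\cup h\cong N\natural E$, where $E$ is a disc bundle over $S^j$ whose zero section is null-homotopic in $X$. So $E\cong S^j\times D^{2n+1-j}$ with trivial background, and Lemma~\ref{lem:pos}(b) applies.
\end{proof}

\begin{definition}
A space $P$ over $X$ is \emph{admissible} if $Z(N)>0$ for every handlebody $N$ whose map to $X$ factors through $P$ up to homotopy.
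\end{definition}

Admissibility depends only on the homotopy type over $X$. It passes to subcomplexes. By compactness it also passes to increasing unions of CW complexes.

\begin{lemma}\label{lem:adm}
A handlebody $N$ with $Z(N)>0$ is admissible.
\end{lemma}

\begin{proof}
Let $N'=V\times I$ be a handlebody whose map to $X$ factors through $f:V\to N$. We will change $f$ by homotopies and carry the background of $N'$ along. By (H1) we may assume that $f(V)\subset\partial N$. Let $U\subset V$ be the union of the handles of index less than $n$.

The two backgrounds give a stable isomorphism $TU\cong f^*T\partial N$. It is homotopic to the stabilization of an actual isomorphism, because $\tO/\tO(2n)$ is $(2n-1)$-connected. For a manifold without closed components, every such isomorphism is homotopic to the differential of an immersion \cite{Phillips}. A generic immersion is injective on the spine of $U$, since $2(n-1)<2n$. It is then injective on a neighborhood of the spine, into which $U$ can be shrunk. By homotopy extension we may therefore assume that $f|_U$ is an embedding into $\partial N$ compatible with the backgrounds.

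Form
\[
W=(V\times[0,1])\ \cup\ (U\times[1,2])\ \cup\ N,
\]
where $U\times\{2\}$ is glued to $\partial N$ by $f$. The part $N\cup(U\times[0,2])$ is isomorphic to $N$. The rest consists of the $n$-handles of $V$, say $m$ of them, each multiplied by $[0,1]$. Each has trivial class in $\pi_n(X,N)$, because $f$ extends over its core. Applying Lemma~\ref{lem:triv} $m$ times gives $Z(W)=c_n^mZ(N)>0$. By Lemma~\ref{lem:pos}(a), $Z(N')>0$.
\end{proof}

\subsection{A counting bound}

The next lemma is the reason why the gauge group is finite.

\begin{lemma}\label{lem:count}
Let $N$ be a handlebody with $Z(N)>0$, let $1\le k\le n-1$, and let $\gamma_1,\dots,\gamma_m\in\pi_{k+1}(X,N)$. Suppose that none of the spaces $N\cup_{\gamma_a^{-1}\gamma_b}e^{k+1}$ with $a\neq b$ is admissible. Then $m\le c_kc_{k+1}$.
\end{lemma}

\begin{proof}
Let $Q=N\natural(S^k\times D^{2n+1-k})$, that is, $N$ with a trivial $k$-handle. Let $s\in\pi_{k+1}(X,Q)$ be the class of the standard $(k+1)$-handle that cancels it. By (H2), write $Q=V\times I$.

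By (H3), choose a handle $h_a$ of class $s\gamma_a$ whose attaching sphere is the connected sum of $S^k\times\mathrm{pt}$ with a sphere in $\partial N$. This attaching sphere meets the belt sphere of the $k$-handle once, transversally. So the two handles cancel, and $Q\cup h_a\cong N$. By (H2) we may isotope $h_a$ so that it is attached to $V\times\{0\}$.

Regard $Q$ and $Q\cup h_a$ as bordisms from $\emptyset$ to $V\times\{1\}$. They define vectors $v_0$ and $v_a$ in $\cH(V)$. Gluing along $V$ gives
\[
\langle v_0,v_0\rangle=Z(Q)=c_kZ(N),\qquad \langle v_0,v_a\rangle=Z(Q\cup h_a)=Z(N),\qquad
\langle v_b,v_a\rangle=Z(Q\cup h_a\cup\bar h_b).
\]
Here $\bar h_b$ is the mirror image of $h_b$, attached to the opposite face. Reflection does not change the map to $X$, so $\bar h_b$ again has class $s\gamma_b$ in $\pi_{k+1}(X,Q)$. Attaching $h_a$ kills $s\gamma_a$. So $\bar h_b$ has class $\gamma_a^{-1}\gamma_b$ in $\pi_{k+1}(X,Q\cup h_a)\cong\pi_{k+1}(X,N)$.

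For $a=b$, Lemma~\ref{lem:triv} gives $\|v_a\|^2=c_{k+1}Z(N)$. For $a\ne b$, the handlebody $Q\cup h_a\cup\bar h_b$ is not admissible, so $\langle v_b,v_a\rangle=0$ by Lemmas~\ref{lem:pos}(a) and \ref{lem:adm}. The vectors $v_1,\dots,v_m$ are therefore orthogonal and nonzero. Bessel's inequality gives
\[
c_kZ(N)=\|v_0\|^2\ \ge\ \sum_{a=1}^m\frac{|\langle v_0,v_a\rangle|^2}{\|v_a\|^2}=\frac{m\,Z(N)}{c_{k+1}} .\qedhere
\]
\end{proof}

\subsection{Construction of the extension}

\noindent\emph{Step 1: a saturated complex.} We construct an admissible CW complex $P$ over $X$, with one vertex and of dimension at most $n$, such that
\begin{equation}\label{eq:sat}
\text{if }1\le j\le n,\ \gamma\in\pi_j(X,P),\text{ and }P\cup_\gamma e^j\text{ is admissible, then }\gamma\text{ is trivial.}
\end{equation}
Let $P_0$ be a point. It is admissible by Lemma~\ref{lem:adm} applied to $D$. Given $P_t$, well-order all elements of $\pi_j(X,P_t)$ for $1\le j\le n$. Run through them, and attach the corresponding cell whenever the result is still admissible. This gives an admissible complex $P_{t+1}$. The union $P=\bigcup_tP_t$ is admissible.

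Any $\gamma\in\pi_j(X,P)$ comes from some $P_t$. If $P\cup_\gamma e^j$ is admissible, so was the subcomplex that we examined when the turn of $\gamma$ came. The cell was then attached, so $\gamma$ is trivial. This proves \eqref{eq:sat}.

\medskip\noindent\emph{Step 2: for $1\le j\le n$, the image of $\pi_jP\to\pi_jX$ is $\Lambda_j(Z)$.} If $x$ is in the image, then $N_x\to X$ factors through $P$, so $Z(N_x)>0$.

Conversely, let $Z(N_x)>0$. Let $N$ be a thickening of a finite subcomplex $P'\subset P$. Then $Z(N\natural N_x)>0$ by Lemma~\ref{lem:pos}(b). By Lemma~\ref{lem:adm}, $P'\vee S^j$ is admissible, where $S^j$ is mapped to $X$ by $x$. Hence so is $P\vee S^j$. By \eqref{eq:sat}, $x$ is trivial in $\pi_j(X,P)$, so it comes from $\pi_jP$.

In particular, $\pi_1P\to\pi_1X$ is onto by Lemma~\ref{lem:pos}(c).

\medskip\noindent\emph{Step 3: $|\pi_{k+1}(X,P)|\le\mu_k(Z)$ for $1\le k\le n-1$.} Let $\gamma_1,\dots,\gamma_m$ be distinct elements. By \eqref{eq:sat}, no $P\cup_{\gamma_a^{-1}\gamma_b}e^{k+1}$ with $a\ne b$ is admissible. Each failure is witnessed by a compact handlebody. So there is a finite subcomplex $P'$ over which all $\gamma_a$ are defined and for which the same failures occur. Apply Lemma~\ref{lem:count} to a thickening of $P'$.

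\medskip\noindent\emph{Step 4: the extension.} Take the Moore--Postnikov factorization $P\to Y\to X$ in which $P\to Y$ is $n$-connected, and $\pi_jY\to\pi_jX$ is injective for $j=n$ and bijective for $j>n$. By Step 2 the fiber $\B\mathbb K$ of $Y\to X$ is connected, and $\Lambda_j(Y)=\Lambda_j(Z)$. Its homotopy groups are $\pi_k\B\mathbb K=\pi_{k+1}(X,P)$ for $k\le n-1$, and zero for $k\ge n$. By Step 3, $Y$ is a finite extension with the required bounds.

\medskip\noindent\emph{Step 5: $Y$ trivializes $\alpha$.} Let $W$ be a closed connected $(2n+1)$-manifold whose background lifts to $Y$. Choose a handle decomposition. Let $N$ be the union of the handles of index at most $n$, and $N'$ the union of the others. Turned upside down, $N'$ is also a handlebody. The two are glued along a closed $2n$-manifold $M$.

Regard $N$ and $N'^\dagger$ as bordisms $\emptyset\to M$ without physical boundary. They define vectors $u,u'\in\cH(M)$. Doubles are null-bordant, so $\|u\|=\|u'\|=1$. Also $\langle u',u\rangle=\alpha(W)$. Hence $u=\alpha(W)u'$. Now apply the bordism $M\times I:M\to\emptyset$ whose far end is a physical boundary. We obtain
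\begin{equation}\label{eq:key}
Z(N)=\alpha(W)\,Z(N'^\dagger).
\end{equation}

The map $N\to Y$ lifts to $P$ up to homotopy, because $P\to Y$ is $n$-connected and $N$ is homotopy equivalent to a complex of dimension at most $n$. So $Z(N)>0$. By Lemma~\ref{lem:pos}(a), $Z(N'^\dagger)\ge0$. Since $|\alpha(W)|=1$, \eqref{eq:key} forces $\alpha(W)=1$. \qed

\subsection{The meaning of $\Lambda_j$}\label{app:meaning}

Let $2\le j\le n$, and let $x$ be an internal symmetry, that is, an element of $\pi_j$ of the fiber of $\xi$. Its charge operator $U_x$ on $\cH(S^{j-1}\times D^{2n+1-j})$ is given by the cylinder with flux $x$ through $S^{j-1}\times I$. It is unitary, because the reflected cylinder is its inverse. Let $v$ be the vector of $D^j\times D^{2n+1-j}$. Then
\[
\langle v,U_xv\rangle=Z(N_x),\qquad \|v\|^2=c_jZ(D)>0 .
\]
So $U_x=1$ implies $x\in\Lambda_j(Z)$.

Conversely, let $Z(N_x)\ne0$. The manifold $N_x\natural N_x$ is $N_x$ with a $j$-handle of trivial class. Lemmas~\ref{lem:pos}(b) and \ref{lem:triv} give $Z(N_x)^2/Z(D)=c_jZ(N_x)$. Thus $\langle v,U_xv\rangle=\|v\|^2$, and so $U_xv=v$. Now concentrate the flux of the cylinder in a small disc of $S^{j-1}\times I$, and cut out the product of this disc with $D^{2n+1-j}$. Filling the hole with $U_xv$ gives $U_x$, and filling it with $v$ gives the identity. Hence $U_x=1$.

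\section{Pullback Trivialization over a Free Group}\label{app:test}

\subsection{Proof of Theorem~\ref{thm:test}}

The homotopy groups of $X$ are finitely generated, because its universal cover has finite type. Put $\Pi_k=\pi_{k+1}X/\pi_{k+1}X_\Lambda$, and let $R=\ker(F\to G)$, a finitely generated free group.

The fiber of $X_\Lambda\to X$ is connected. Its homotopy groups are $\Pi_k$ for $2\le k\le n-1$, and zero for $k\ge n$. Its fundamental group $K$ is a central extension of $R$ by $\Pi_1$. As $R$ is free, $K\cong\Pi_1\times R$. So the fiber and its Postnikov stages have finite type, and so does $X_\Lambda$.

\medskip\noindent$(1)\Rightarrow(2)$. Let $Y$ be given by Theorem~\ref{thm:complete}(b), and let $W$ be as in (2). There is an $n$-connected map to $W$ from a wedge of circles and $n$-spheres. The background lifts to $Y$ over this wedge, because $\B\mathbb K$ is connected and $\Lambda\subset\Lambda_n(Y)$. The remaining cells have dimension at least $n+1$, and $\pi_k\B\mathbb K=0$ for $k\ge n$. So the lift extends over $W$, and $\alpha(W)=1$.

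\medskip\noindent$(2)\Rightarrow(3)$. Since $X_\Lambda$ has a finite $n$-skeleton, surgery below the middle dimension \cite[Sec.~3]{Kreck} represents every class in $\Omega_{2n+1}(X_\Lambda)$ by an $n$-connected map $W\to X_\Lambda$. Such a $W$ is of the kind described in (2).

\medskip\noindent$(3)\Rightarrow(1)$. The space $X_\Lambda$ is an extension of $X$ by a group that may be infinite. We approximate it by finite extensions.

Let $K_m$ be the finite quotient of $K$ by the intersection of all its subgroups of index at most $m$. We use two standard facts. For a finite abelian group $C$ and a finitely generated abelian group $\Pi$,
\begin{equation}\label{eq:good}
\colim_m\rH^*(\B K_m;C)\cong\rH^*(\B K;C),\qquad
\colim_m\rH^*(\B^k(\Pi/m!\,\Pi);C)\cong\rH^*(\B^k\Pi;C).
\end{equation}
The first holds because finitely generated free groups, finitely generated abelian groups and their products are good in Serre's sense \cite[Ch.~I, Sec.~2.6]{Serre}. For the second see \cite[Sec.~6]{AM}.

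Let $X^{(k)}\to X$ be the fiberwise $k$-th Postnikov stage of $X_\Lambda\to X$, so that $X^{(n-1)}=X_\Lambda$. We claim that there is a tower of finite extensions $Y_m$ of $X$, whose fibers have no homotopy above degree $k$, with compatible maps $X^{(k)}\to Y_m$ such that
\begin{equation}\label{eq:approx}
\colim_m\rH^*(Y_m;C)\cong\rH^*(X^{(k)};C)\qquad\text{for every finite $G$-module }C .
\end{equation}

For $k=1$, the kernel of $K\to K_m$ is characteristic, so we can replace $\B K$ by $\B K_m$ in every fiber. Then \eqref{eq:approx} follows from \eqref{eq:good} and the Serre spectral sequence over $X$.

Suppose that the tower $Y_m$ has been built for $k-1$. The fibration $X^{(k)}\to X^{(k-1)}$ has fiber $\B^k\Pi_k$ and is classified by an element of $\rH^{k+1}(X^{(k-1)};\Pi_k)$. By \eqref{eq:approx}, its reduction modulo $i!$ comes from some $Y_{m_i}$. This defines a fibration $Y'_i\to Y_{m_i}$ with fiber $\B^k(\Pi_k/i!\,\Pi_k)$. The existence of maps between such fibrations is governed by $\rH^{k+1}$, and their homotopy classes by $\rH^k$. So by \eqref{eq:approx} the reduction maps also descend, to maps $Y'_{i+1}\to Y'_i$, if the $m_i$ grow fast enough. Now compare the Serre spectral sequences of $Y'_i\to Y_{m_i}$ with that of $X^{(k)}\to X^{(k-1)}$. By \eqref{eq:good} and the induction hypothesis, the colimit of the $E_2$ pages of the former is the $E_2$ page of the latter. This proves the claim.

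Take $k=n-1$. All spaces involved have finite type, so \eqref{eq:approx} also holds for $C=\Q/\Z$, twisted by the orientation character of $\xi$. For any space $Y$ over $X$ there is a natural first-quadrant Atiyah--Hirzebruch spectral sequence
\[
\rH^p\big(Y;\Hom(\pi_q^{s},\Q/\Z)\big)\ \Rightarrow\ \Hom(\Omega_{p+q}(Y),\Q/\Z),
\]
with the same twist. The stable stems $\pi_q^s$ are finite for $q>0$. Therefore
\[
\colim_m\Hom(\Omega_{2n+1}(Y_m),\Q/\Z)\cong\Hom(\Omega_{2n+1}(X_\Lambda),\Q/\Z).
\]
The anomaly has finite order, so it takes values in $\Q/\Z\subset\U(1)$. By (3) it vanishes on the right-hand side. Hence some $Y_m$ trivializes it. Since $X_\Lambda$ maps to $Y_m$, we have $\Lambda_n(Y_m)\supset\Lambda$. Theorem~\ref{thm:complete}(a) now gives (1).

If $\Lambda$ has finite index, the finite group $\Pi_{n-1}=\pi_nX/\Lambda$ injects into $\pi_{n-1}$ of the fiber of $Y_m$ for large $m$. Then $\Lambda_n(Y_m)=\Lambda$. \qed

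\subsection{Manifold generators}\label{app:gens}

In Corollaries~\ref{cor:qcd} and \ref{cor:lie}, the rational cohomology of $X$ and of its orientation cover lies in even degrees. So $\Omega_5(X)$ is finite and every $\alpha$ has finite order. It remains to find generators of $\Omega_5(X_\Lambda)$.

Let $\widetilde X_\Lambda$ be the universal cover. Since $X_\Lambda$ fibers over the graph $\B F$, there is an exact sequence
\begin{equation}\label{eq:wang}
\Omega_5(\widetilde X_\Lambda)\to\Omega_5(X_\Lambda)\to\rH_1\big(F;\Omega_4(\widetilde X_\Lambda)\big)\to0 .
\end{equation}
If $f\in F$ fixes the background on a 4-manifold $M$ up to homotopy, we get a background on $S^1\times M$ that maps to $f\otimes[M]$.

\begin{proof}[Proof of Corollary~\ref{cor:lie}]
Take $\Lambda=0$. The manifolds in (a) and (b) satisfy the conditions in Theorem~\ref{thm:test}(2), so the test is necessary.

We have $\widetilde X_\Lambda=\B\Spin\times\prod_i\B G_i$, where the $G_i$ are the simply connected simple factors of the internal symmetry. Each $\B G_i$ is 3-connected, with $\rH_4=\Z$ and $\rH_5=0$. By the Atiyah--Hirzebruch spectral sequence, $\Omega_4(\widetilde X_\Lambda)$ is free on $K3$ with trivial bundle and the one-instanton spheres $S^4_i$. Likewise $\Omega_5(\widetilde X_\Lambda)$ is generated by the $S^1_{\rm R}\times S^4_i$.

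Let $w:F\to\{\pm1\}$ be the orientation character. An element $f$ multiplies the signature by $w(f)$. It permutes the instanton numbers and multiplies them by $w(f)$. By Shapiro's lemma, the last group in \eqref{eq:wang} is a sum of groups $\rH_1(F';\Z^w)$, where $F'$ is the stabilizer of a basis element $[M]$ up to sign.

Let $F'_+=F'\cap\ker w$. The map $\rH_1(F'_+;\Z)\to\rH_1(F';\Z^w)$ is onto. This is clear if $F'_+=F'$. Otherwise it follows from the exact sequence $0\to\Z\to\Z[F'/F'_+]\to\Z^w\to0$, whose first map induces multiplication by $2$ on $\rH_0=\Z$.

A $\widetilde X_\Lambda$-background on $M=K3$ or $S^4$ is determined by the orientation and the instanton numbers. So each $f\in F'_+$ fixes it up to homotopy. By \eqref{eq:wang}, the manifolds in (a) and (b) generate $\Omega_5(X_\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qcd}]
The homomorphism $\Z\times\Spin\times\SU(N_f)\to H_r$ with $1\mapsto g^r$ shows that we may take
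\[
X_\Lambda=S^1\times\widetilde X_\Lambda,\qquad \widetilde X_\Lambda=\B\Spin\times\B\SU(N_f)\times\B^2\Z_q .
\]
So $\Omega_5(X_\Lambda)=\Omega_5(\widetilde X_\Lambda)\oplus\Omega_4(\widetilde X_\Lambda)$, where the second summand is multiplied by $S^1_{g^r}$. The space $\B\SU(N_f)\wedge\B^2\Z_q$ is 5-connected, so there are no mixed terms. As in the previous proof, $\B\Spin\times\B\SU(N_f)$ contributes $W_1$, $W_2$ and $W_3$.

It remains to compute the reduced spin bordism of $\B^2\Z_q$. Its integral homology in degrees $2,3,4,5$ is $\Z_q,0,\Z_q,0$ for odd $q$, and $\Z_q,0,\Z_{2q},\Z_2$ for even $q$.

For even $q$, let $x$ and $y$ generate the mod 2 cohomology in degrees 2 and 3. The Atiyah--Hirzebruch differentials $d_2$ are dual to $\Sq^2$, preceded on the bottom row by reduction mod 2. We have $\Sq^2x=x^2\ne0$ and $\Sq^1\Sq^2y=y^2\ne0$. The latter shows that $\Sq^2y$ is nonzero on $\rH_5(\B^2\Z_q;\Z)$. Hence $E_{4,1}\to E_{2,2}$ and $E_{5,0}\to E_{3,1}$ are isomorphisms, while $E_{5,1}\to E_{3,2}$ and $E_{4,0}\to E_{2,1}$ are onto.

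For every $q$ we conclude that
\[
\Omega_5^{\Spin}(\B^2\Z_q)=0,\qquad \widetilde\Omega_4^{\Spin}(\B^2\Z_q)=2\,\rH_4(\B^2\Z_q;\Z)\cong\Z_q .
\]
The second group is generated by $S^2\times S^2$ with unit $\Z_q$ flux through each sphere, since this class has self-intersection $2$. It contributes $W_4$.
\end{proof}

\end{document}
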